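\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\Mon}{\mathrm{Mon}}
\newcommand{\Nor}{\mathrm{Nor}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\cX}{\mathcal X}
\newcommand{\SH}{\mathbf{SH}}
\newcommand{\HH}{\mathbf H}

\begin{document}

\title{Framed motives and polynomial maps with a single zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The theory of framed motives represents morphisms in the stable motivic
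homotopy category by systems of equations defined on \'etale neighbourhoods
of finite supports, with no bound on the number of points in the support.
We show that for motivic spheres, and more generally for pairs
$(\A^r,\A^r-Y)$ with $Y$ a cone in a hyperplane, one point is enough for the
generators and two points are enough for the relations.

More precisely, over an infinite perfect field every stable map from a
compact motivic space to such a pair lifts to the space of finite polynomial
maps of affine spaces with a single zero. Two lifts give the same stable map
exactly when they are homotopic through framed correspondences with at most
two zeros. Every smooth affine pair is a retract of a pair of this kind after
suspension. For the zero-sphere we prove that every framed correspondence over
an affine base is, up to a constant hyperbolic summand, the local degree of a
finite polynomial endomorphism of affine space.
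\end{abstract}

\maketitle

\section{Introduction}

Voevodsky \cite{Vo} proposed to describe the morphisms of $\SH(k)$ by
equations. This was carried out by Garkusha and Panin \cite{GP} for suspension
spectra of smooth schemes, using the Cone Theorem of \cite{GNP}, and by
Druzhinin \cite{Dr} for smooth affine pairs $\cX=(X,U)$. The infinite loop
spaces of $\Sigma^\infty_{\PP^1}\cX$ are built from the sheaves
\[
\Fr_m(\cX)=\underline{\mathrm{Hom}}\big((\PP^1/\infty)^{\wedge m},\,
T^{m}\wedge\cX\big),\qquad T=\A^1/\Gm .
\]
A section of $\Fr_m(\cX)$ is a system of equations on an \'etale neighbourhood
of a finite subset of $\A^m$, its support.

The use of $\PP^1$ in the source is what allows the support to have several
points. A more naive way to produce a stable class is to write down a
polynomial map
\[
f\colon \A^m\to\A^{m+n},\qquad f^{-1}(0)=\{0\}.
\]
It is a morphism of smooth affine pairs $T^m\to T^{m+n}$, and we call its
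stable class the \emph{local degree} of $f$. The aim of this article is to find
how much of stable motivic homotopy theory is seen by families of such maps.

There are reasons to expect that the answer is ``little''. Classes are added
by putting supports side by side. In the configuration space model of the
topological sphere spectrum, no bounded number of points carries all the
homology. Affine representability \cite{AHW} does not apply to $\A^m-0$, on
which every function extends over the origin when $m\ge2$. Already for $n=0$
and without parameters, not every quadratic form is a local degree
\cite{EL,QSW}. Nevertheless local degrees see everything.

We call $\cX=(\A^r,\A^r-Y)$ a \emph{conical pair} if $r\geq1$ and $Y$ is a
non-empty closed cone contained in the hyperplane $\A^{r-1}\times0$. The
spheres $T^r$ are the case $Y=0$. For an affine scheme $S$ let
$\Pol_m(\cX)(S)$ be the set of \emph{finite} $S$-morphisms
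\[
f\colon\A^m_S\to\A^m_S\times\A^r
\quad\text{with}\quad f^{-1}(0\times Y)=0_S\ \text{ as sets},
\]
and put $\Pol(\cX)=\varinjlim_m\Pol_m(\cX)$. Let
$\Fr^{(d)}(\cX)\subset\Fr(\cX)=\varinjlim_m\Fr_m(\cX)$ consist of the framed
correspondences whose support has at most $d$ points in each geometric fibre.
There are natural maps
\[
\Pol(\cX)\to\Fr^{(1)}(\cX)\subset\Fr^{(2)}(\cX)\subset\dots\subset\Fr(\cX).
\]

\begin{theorem}\label{th:main}
Let $k$ be an infinite perfect field, $\cX$ a conical pair over $k$, and $K$ a
compact motivic space.
\begin{enumerate}
\item The local degree
\[
\deg\colon[K,\Pol(\cX)]_{\HH(k)}\to
[\Sigma^\infty_{\PP^1}K_+,\Sigma^\infty_{\PP^1}\cX]_{\SH(k)}
\]
is surjective.
\item Two classes have the same local degree if and only if they become equal
in $[K,\Fr^{(2)}(\cX)]_{\HH(k)}$.
\item More generally, for every $d\ge1$ the image of
\[
[K,\Fr^{(d)}(\cX)]_{\HH(k)}\to[K,\Fr^{(d+1)}(\cX)]_{\HH(k)}
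\]
maps bijectively onto
$[\Sigma^\infty_{\PP^1}K_+,\Sigma^\infty_{\PP^1}\cX]_{\SH(k)}$.
\end{enumerate}
\end{theorem}

Taking spheres for $K$ and $\cX$, we see that all bigraded motivic stable stems
consist of local degrees. The restriction to cones costs only a retraction,
since a $T$-suspension of any smooth affine pair is a retract of a conical pair
(lemma \ref{lm:retract}). So the theorem describes the stable maps into all the
pairs treated in \cite{Dr}, see corollary \ref{cor:pairs}.

The definition of $\Pol_m$ also makes sense for $r=0$, that is, for the pair
$\mathrm{pt}=(\Spec k,\emptyset)$. It then gives the finite polynomial
endomorphisms of $\A^m_S$ that vanish only on the zero section. Their
multiplicity is positive, so a correction term is unavoidable. It can be taken
to be constant and hyperbolic.

\begin{theorem}\label{th:zero}
Let $S$ be an affine scheme of finite type over any field $k$, and let
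$c\in\Fr_m(\mathrm{pt})(S)$, $m\geq1$. For every sufficiently large $M$ there
is a finite polynomial map $f\colon\A^{m+1}_S\to\A^{m+1}_S$ with
$f^{-1}(0)=0_S$ which is connected by two $\A^1$-homotopies of framed
correspondences to the disjoint union of the suspension of $c$ and the constant
correspondence
\[
(x_1^M,\dots,x_m^M,(1-t)^{mM}).
\]
In particular, if $S$ is smooth and $M$ is even, then in the stable cohomotopy
of $S$
\[
\deg f=[c]+\tfrac12\,mM^{m+1}\,\langle1,-1\rangle .
\]
\end{theorem}

Both theorems come from one moving lemma, proposition \ref{pr:moving}. It is
unstable and raises the level by exactly one. We first rewrite the equations as
monic polynomials, which adds unwanted zeros $Z'$ to the support $Z$. We then
pass to the cone over $Z\amalg Z'$, a curve all of whose branches meet at one
vertex. Finally we cut this curve by a function that vanishes to order $N+1$ on
the branches over $Z$ and to order $N$ on the branches over $Z'$. The only zero
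is the vertex. The common order $N$ contributes a trivial or constant class,
and the additional order on $Z$ gives back the original correspondence.

Let us indicate the closest earlier work. The local $\A^1$-degree over a field
was identified with the Eisenbud--Khimshiashvili--Levine form by Kass and
Wickelgren \cite{KW}. Quick, Strand and Wilson \cite{QSW} studied which forms
of small rank arise in this way. These results concern a single map, not
families. Cazanave \cite{Ca} described the pointed endomorphisms of $\PP^1$ by
rational functions, with arbitrarily many zeros. Mostovoy \cite{Mo} studied the
topology of spaces of homogeneous complex polynomial maps; the maps used here
are not homogeneous. Totaro \cite{To} proved that the Hilbert scheme of points
of $\mathbb C^n$ is homotopy equivalent to its punctual part. His argument
takes limits under scaling, and these limits need not be complete
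intersections, so it does not apply to framed correspondences.

The preparatory section \ref{sect:monic} uses known ideas. First-order framings
are due to Elmanto, Hoyois, Khan, Sosnilo and Yakerson \cite{EHKSY}. Polynomial
models, with a distinguished open and closed part of the zero locus, are due to
Druzhinin \cite{Dr2}. Monic approximations are also used in \cite{Or}. The new
part is section \ref{sect:moving} and its consequences.

\subsection{Remarks on the scope of the results.}
The moving lemma holds over any field. The assumption that $k$ is infinite and
perfect enters only through theorem \ref{th:Dr} and its analogue in \cite{GP}.

Two natural questions are not settled here. We do not know whether one point is
also enough for the relations, that is, whether $\Pol(\cX)\to\Fr(\cX)$ is a
motivic equivalence. We also do not treat maps between different vector
bundles. That case is tied to Murthy's question whether local complete
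intersections in affine space are set-theoretic complete intersections.

\subsection{Notation.}
Presheaves are taken on smooth affine $k$-schemes. The constructions of
sections \ref{sect:monic} and \ref{sect:moving} make sense, with the same
proofs, on all affine $k$-schemes of finite type. We write
$C^*F=F(-\times\Delta^\bullet)$, and call a morphism of presheaves an
\emph{$\A^1$-equivalence} if $C^*$ takes it to a sectionwise weak equivalence.
$\HH(k)$ is the unpointed motivic homotopy category. A motivic space $K$ is
\emph{compact} if its mapping spaces commute with filtered homotopy colimits.
Smooth schemes and motivic spheres are compact. The degree of a polynomial is
its total degree, and $x$ stands for $(x_1,\dots,x_m)$.

\section{Framed correspondences and motives}

From now on $\cX=(\A^r,\A^r-Y)$ is either a conical pair or the pair
$\mathrm{pt}$, for which $r=0$ and $Y=\A^0$. We fix a homogeneous ideal $I_Y$
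defining $Y$. Note that $0\in Y$. For a conical pair we put $v=(0,\dots,0,1)$,
so that $v\notin Y$. For $r=0$ we let $v$ be the only point of $\A^0$. We use
the same letter for a pair and for its pointed quotient sheaf.

\begin{definition}[\cite{Vo,GP}]
A \emph{framed correspondence of level $m$} from $S$ to $\cX$ consists of a
closed subset $Z\subset\A^m_S$ finite over $S$, an \'etale neighbourhood
$\mathcal V$ of $Z$ in $\A^m_S$, and a morphism
$(\varphi,g)\colon\mathcal V\to\A^m\times\A^r$ with
$(\varphi,g)^{-1}(0\times Y)=Z$ as sets. Two correspondences are identified if
they have the same support $Z$ and agree on a common smaller neighbourhood.
They form the set $\Fr_m(\cX)(S)$. The \emph{suspension}
$\sigma\colon\Fr_m(\cX)\to\Fr_{m+1}(\cX)$ adds a variable $t$ and sends
$(\varphi,g)$ to $(\varphi,t,g)$.
\end{definition}

We refer to the points of $(\varphi,g)^{-1}(0\times Y)$ as the \emph{zeros} of
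$(\varphi,g)$. The suspension of $\Pol_m(\cX)$ is given by the same formula.
Taking $\mathcal V=\A^m_S$ gives compatible morphisms
$\iota\colon\Pol_m(\cX)\to\Fr_m^{(1)}(\cX)$.

\begin{theorem}[{\cite[Theorem 1]{Dr}}]\label{th:Dr}
Let $k$ be an infinite perfect field and $\cX_0$ a smooth affine pair. The
canonical morphism from $\Sigma^\infty_{\PP^1}\cX_0$ to the spectrum with terms
$C^*\Fr(\cX_0\wedge T^i)$, $i\geq0$, is a stable motivic equivalence. After a
levelwise Nisnevich local fibrant replacement, the latter is a motivically
fibrant $\Omega_{\PP^1}$-spectrum in positive degrees.
\end{theorem}

A conical pair has the form $\cX_0\wedge T$. So for a conical pair $\cX$ and any
motivic space $K$ we obtain a natural bijection
\begin{equation}\label{eq:Dr}
[K,\Fr(\cX)]_{\HH(k)}\cong
[\Sigma^\infty_{\PP^1}K_+,\Sigma^\infty_{\PP^1}\cX]_{\SH(k)}.
\end{equation}
The local degree in theorem \ref{th:main} is the composite of $\iota$ and
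\eqref{eq:Dr}. Since $\iota$ is precomposition with the motivic equivalence
$(\PP^1/\infty)^{\wedge m}\to T^m$, it is the stable class of the morphism of
pairs $T^m\to T^m\wedge\cX$.

\section{Monic framed correspondences}\label{sect:monic}

In this section we exhaust $\Fr_m(\cX)$ by subpresheaves and replace each of
them, up to $\A^1$-equivalence, by a presheaf of polynomial data. Fix $m\geq1$
and $M\geq2$, and put
\[
N=mM.
\]
We omit $\cX$ from the notation.

Let $S=\Spec R$ and $c=(Z,\mathcal V,\varphi,g)\in\Fr_m(S)$. The morphism
$\mathcal V\to\A^m_S$ is an isomorphism on all infinitesimal neighbourhoods of
$Z$. Hence the scheme $(\varphi,g)^{-1}(0\times Y)$ is identified with a closed
subscheme of $\A^m_S$, finite over $S$. Denote its ideal by $I_c\subset R[x]$.

\begin{definition}
Let $\Fr_m^M\subset\Fr_m$ be the subpresheaf of those $c$ for which the
$R$-module $R[x]/I_c^2$ is spanned by the monomials of degree less than $M$.
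\end{definition}

The module $R[x]/I_c^2$ is finitely generated, so $\Fr_m$ is the increasing
union of the $\Fr_m^M$. Also $\sigma(\Fr_m^M)\subset\Fr_{m+1}^{M+1}$. Therefore
\begin{equation}\label{eq:colim}
\Fr=\varinjlim_m\varinjlim_M\Fr_m^M .
\end{equation}

Consider polynomials $p=(p_1,\dots,p_m)$ and $q=(q_1,\dots,q_r)$ in $R[x]$ with
\begin{equation}\label{eq:shape}
\deg(p_i-x_i^M)<M,\qquad \deg q_j<M .
\end{equation}
By division, every $a\in R[x]$ can be written as
\begin{equation}\label{eq:division}
a=\sum_i a_ip_i+a_0,\qquad \deg a_i\le\deg a-M\quad(1\le i\le m),
\end{equation}
where all exponents occurring in $a_0$ are less than $M$. In particular
$R[x]/(p)$ is finite over $R$, and it is spanned by monomials of degree at most
$m(M-1)\leq N$. Put
\[
J(p,q)=(p_1,\dots,p_m)+\big(F(q):F\in I_Y\big)\subset R[x].
\]
This is the ideal of $(p,q)^{-1}(0\times Y)$. If $e\in R[x]$ is idempotent
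modulo $J(p,q)$, then
\begin{equation}\label{eq:split}
V(J(p,q))=Z\amalg Z',\qquad e|_Z=1,\quad e|_{Z'}=0 .
\end{equation}
The restriction of $(p,q)$ to the open set $\{e\neq0\}$ is then a framed
correspondence with support $Z$. We denote it by $\rho(p,q,e)$. Its ideal is
$J(p,q)+(1-e)$.

\begin{definition}
A \emph{monic framed correspondence} is a triple $(p,q,e)$ satisfying
\eqref{eq:shape}, such that $\deg e\le N$, $e^2-e\in J(p,q)$, and
$\rho(p,q,e)\in\Fr_m^M(S)$. These triples form a presheaf $\Mon_m^M$. A
superscript $(d)$ on $\Mon_m^M$ or $\Fr_m^M$ means that $Z$ is required to have
at most $d$ points in each geometric fibre.
\end{definition}

\begin{proposition}\label{pr:monic}
The morphisms $\rho\colon\Mon_m^M\to\Fr_m^M$ and
$\rho\colon\Mon_m^{M,(d)}\to\Fr_m^{M,(d)}$ are $\A^1$-equivalences.
\end{proposition}

\begin{proof}
Let $\Nor(R)$ be the set of pairs $(I,\bar f)$, where $I\subset R[x]$ is an
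ideal and $\bar f=(\bar\varphi,\bar g)\in(R[x]/I^2)^{m+r}$, subject to two
conditions. First, $R[x]/I^2$ is spanned by the monomials of degree less than
$M$. Second, the $\bar\varphi_i$ and the $F(\bar g)$, $F\in I_Y$, generate the
ideal $I/I^2$. Reduction modulo $I_c^2$ defines a morphism $\Fr_m^M\to\Nor$.
Let $\Mon'$ be defined like $\Mon_m^M$, with $e$ replaced by an idempotent
$\bar e$ of $R[x]/J(p,q)$. The composite $\Mon_m^M\to\Fr_m^M\to\Nor$ factors
through $\Mon'$. It is enough to check that each of
\[
\Fr_m^M\to\Nor,\qquad \Mon'\to\Nor,\qquad \Mon_m^M\to\Mon'
\]
is surjective on sections and has convex fibres in the sense of lemma
\ref{lm:convex}.

Suppose that $(p,q)$ satisfies \eqref{eq:shape} and lifts $\bar f$, and write
$J=J(p,q)$. Then $J+I^2=I$. So $I/J$ is a finitely generated idempotent ideal
of $R[x]/J$, and it is generated by a unique idempotent $1-\bar e$. Thus the
fibre of $\Mon'\to\Nor$ over $(I,\bar f)$ is the set of all lifts of $\bar f$
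satisfying \eqref{eq:shape}. This set is closed under affine combinations. It
is not empty, because $\bar\varphi_i-x_i^M$ and $\bar g_j$ have representatives
of degree less than $M$.

It follows that $\Fr_m^M\to\Nor$ is surjective as well. Let $f_0,f_1$ be two
correspondences over $(I,\bar f)$, written on a common neighbourhood, and let
$\lambda\in R$. Then $(1-\lambda)f_0+\lambda f_1$ is congruent to $\bar f$
modulo $I^2$. By Nakayama's lemma, its scheme of zeros coincides with $V(I)$ on
a smaller neighbourhood. So it is again a correspondence over $(I,\bar f)$.

Finally, a fibre of $\Mon_m^M\to\Mon'$ is the set of representatives of $\bar e$
of degree at most $N$. It is closed under affine combinations, and it is not
empty by \eqref{eq:division}.

The condition $(d)$ depends only on $I$. So the same argument proves the second
claim.
\end{proof}

\section{Moving lemma}\label{sect:moving}

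In this section we move the whole support of a monic framed correspondence into
the origin. Given $(p,q,e)\in\Mon_m^M(R)$, define forms in $R[x,\tau]$ of
degrees $M$, $M$ and $N$ by
\[
P_i(x,\tau)=\tau^Mp_i(x/\tau),\qquad
Q_j(x,\tau)=\tau^Mq_j(x/\tau),\qquad
E(x,\tau)=\tau^Ne(x/\tau).
\]
We will repeatedly use two facts about a geometric point $(x,\tau)$.
\begin{enumerate}
\item[(a)] If $\tau=0$, then $P=0$ holds exactly when $x=0$, because
$P_i(x,0)=x_i^M$. In that case also $E=0$ and $Q=0\in Y$.
\item[(b)] If $\tau\ne0$, then the conditions $P=0$ and $Q\in Y$ hold exactly
when $x/\tau$ lies in $Z\amalg Z'$, see \eqref{eq:split}. Moreover $E=\tau^N$
if $x/\tau\in Z$, and $E=0$ if $x/\tau\in Z'$.
\end{enumerate}
Fact (b) is where we use that $Y$ is a cone.

\begin{definition}\label{def:H}
For a parameter $s$ let $H_s\colon\A^{m+1}_S\to\A^{m+1}_S\times\A^r$ be the
polynomial map
\[
H_s(x,t)=\big(P(x,\tau),\ \tau^N+(t-1)E(x,\tau),\ Q(x,\tau)\big),
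\qquad \tau=s-t .
\]
Put $\theta(p,q,e)=H_0$. Let $b\in\Fr_{m+1}(S)$ be the correspondence
\[
b=(x_1^M,\dots,x_m^M,\ (1-t)^N,\ v).
\]
\end{definition}

For a conical pair, $b$ has empty support. For $\cX=\mathrm{pt}$, its support
is the section $x=0$, $t=1$, which is disjoint from the support of any
suspension $\sigma c$.

\begin{proposition}[Moving lemma]\label{pr:moving}
The formula above defines a morphism of presheaves
$\theta\colon\Mon_m^M\to\Pol_{m+1}$. The morphisms
\[
\iota\theta,\quad \sigma\rho\amalg b\ \colon\ \Mon_m^M\to\Fr_{m+1}
\]
are connected by a chain of two natural $\A^1$-homotopies. Both homotopies map
$\Mon_m^{M,(d)}$ into $\Fr_{m+1}^{(d+1)}$.
\end{proposition}

The proposition is the combination of the next three lemmas. All formulas in
them commute with base change, which gives the naturality.

\begin{lemma}\label{lm:zeros}
The set of zeros of $H_s$, over the base $S\times\A^1$ with coordinate $s$, is
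\[
\{(0,s)\}\ \cup\ \{(sz,0):z\in Z\}.
\]
Hence $H_s$ is a framed correspondence from $S\times\A^1$. Each geometric fibre
of its support has at most one point more than the corresponding fibre of $Z$.
The only zero of $H_0$ is the origin.
\end{lemma}

\begin{proof}
By (a), the only zero with $\tau=0$ is $(x,t)=(0,s)$. Let $\tau\neq0$. By (b),
a zero must have $x/\tau\in Z\amalg Z'$. The middle component of $H_s$ equals
$\tau^N\ne0$ over $Z'$, and it equals $t\tau^N$ over $Z$. So the zeros with
$\tau\ne0$ are the points with $t=0$, $\tau=s\neq0$ and $x/s\in Z$. This gives
the displayed set. It is the union of a section and of the image of the finite
$S\times\A^1$-scheme $Z\times\A^1$, so it is finite over $S\times\A^1$.
\end{proof}

\begin{lemma}\label{lm:finite}
The morphism $H_0$ is finite.
\end{lemma}

\begin{proof}
Since $0\in Y$, the ideal $J(p,q)$ is contained in $(p,q)$. So we can write
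\[
e^2-e=\sum_i a_ip_i+\sum_j b_jq_j .
\]
Reducing the $b_j$ modulo $(p)$, we may assume that
$\deg b_j\le m(M-1)\le 2N-M$. Then $e^2-e-\sum b_jq_j$ lies in $(p)$ and has
degree at most $2N$. The leading forms $x_i^M$ of the $p_i$ are a regular
sequence, so we may also choose $\deg a_i\le2N-M$. Homogenising, we obtain
forms $A_i,B_j$ of degree $2N-M$ with
\[
E\,(E-\tau^N)=\sum_iA_iP_i+\sum_jB_jQ_j .
\]

Now put $\tau=-t$, and let $h=\tau^N+(t-1)E$ be the middle component of $H_0$.
We have
\[
h-\tau^N=(t-1)E,\qquad h-t\tau^N=(t-1)(E-\tau^N).
\]
Multiplying these two equalities gives
\begin{equation}\label{eq:integral}
t^{2N+1}=h\cdot(\tau^N+t\tau^N-h)+\sum_i(t-1)^2A_i\cdot P_i
+\sum_j(t-1)^2B_j\cdot Q_j .
\end{equation}
Here the coefficients of $h$, $P_i$ and $Q_j$ have degree at most
$\max(N+1,\,2N-M+2)\le 2N$ in $(x,t)$.

Let $\Lambda=R[P,h,Q]\subset R[x,t]$, and let $\Lambda_n$ be the
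$\Lambda$-module generated by the monomials of degree at most $n$. Take a
monomial of degree $n\geq m(M-1)+2N+1$. Divide it by the forms $P_i$. Modulo
$\Lambda_{n-1}$, it becomes a combination of monomials of degree $n$ in which
all exponents of the $x_i$ are less than $M$. Such monomials are divisible by
$t^{2N+1}$, so they lie in $\Lambda_{n-1}$ by \eqref{eq:integral}. Thus
$\Lambda_n=\Lambda_{n-1}$ for all large $n$, and $R[x,t]$ is a finite
$\Lambda$-module.
\end{proof}

\begin{lemma}\label{lm:separate}
There is a natural $\A^1$-homotopy from $\sigma\rho(p,q,e)\amalg b$ to $H_1$
whose support is contained, for every value of the parameter, in
$(Z\times0)\amalg\{(0,1)\}$.
\end{lemma}

\begin{proof}
By lemma \ref{lm:zeros}, the support of $H_1$ is the disjoint union of
$Z\times0$ and the section $(0,1)$. We deform $H_1$ separately near the two
parts. Denote the parameter by $\lambda$.

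\emph{Near $Z\times0$.} Put $\tau=1-\lambda t$. On the open set where
$(1-t)\,\tau\,E(x,\tau)\neq0$ consider
\[
G'_\lambda=\Big(P(x,\tau),\ \ t\tau^N+\lambda(1-t)\big(\tau^N-E(x,\tau)\big),
\ \ Q(x,\tau)\Big).
\]
At a zero of $G'_\lambda$, fact (b) and the condition $E\neq0$ give
$x/\tau\in Z$ and $E=\tau^N$. The middle component is then $t\tau^N$. So $t=0$,
$\tau=1$ and $x\in Z$. Thus the support of $G'_\lambda$ is $Z\times0$ for all
$\lambda$. For $\lambda=0$ we get $(p,t,q)$, which is $\sigma\rho(p,q,e)$. For
$\lambda=1$ the middle component is $\tau^N+(t-1)E$ with $\tau=1-t$, so we get
the germ of $H_1$ along $Z\times0$.

\emph{Near $(0,1)$.} Put $\tau=1-t$, so that the middle component of $H_1$ is
$\tau^N-\tau E$. Let
\[
p_{\lambda,i}=\lambda p_i+(1-\lambda)x_i^M,\qquad
P_{\lambda,i}=\lambda P_i+(1-\lambda)x_i^M,
\]
and consider
\[
G''_\lambda=\big(P_\lambda,\ \ \tau^N-\lambda\tau E,\ \
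\lambda Q+(1-\lambda)v\big).
\]
The scheme $W=V(p_\lambda)$ is finite over $\Spec R[\lambda]$ by
\eqref{eq:division}. Hence the morphism
\[
W\times\A^1\to\A^{m+1}_{R[\lambda]},\qquad
(w,\tau)\mapsto(x,t)=(\tau w,\,1-\tau),
\]
is finite. Let $D$ be the image of the closed subset $\{\lambda\tau e(w)=1\}$.
Then $D$ is closed and does not meet $\{\tau=0\}$.

If $P_\lambda=0$ and $\tau\neq0$, then $w=x/\tau$ lies in $W$, and the middle
component of $G''_\lambda$ equals $\tau^N(1-\lambda\tau e(w))$. So, outside
$D$, the first $m+1$ components of $G''_\lambda$ vanish simultaneously only on
the section $(0,1)$. Therefore $G''_\lambda$, restricted to the complement of
$D\cup\{t=0\}$, is a framed correspondence supported in this section. For
$\lambda=1$ it is the germ of $H_1$ at $(0,1)$, and for $\lambda=0$ it is $b$.

The disjoint union $G'_\lambda\amalg G''_\lambda$ is the required homotopy.
\end{proof}

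\begin{remark}
Take $\cX=\mathrm{pt}$, $m=1$, $M=N=2$, $p=x+x^2$ and $e=1+x$. Then $Z=\{0\}$,
$Z'=\{-1\}$, and $\rho(p,e)$ has class $\langle1\rangle$. The construction
gives
\[
\theta=(x^2-xt,\ t^3+xt-xt^2).
\]
The second function restricts to $t^3$ on the branch $x=0$ and to $t^2$ on the
branch $x=t$. So the origin is the only zero, it has multiplicity $5$, and the
local degree is $\langle1\rangle+2\langle1,-1\rangle$.
\end{remark}

\section{Proof of the results}

\begin{proof}[Proof of theorem \ref{th:main}]
Here $\cX$ is conical, so $b$ is empty. By proposition \ref{pr:monic} the
morphism $\rho$ is invertible in $\HH(k)$. Put
\[
\vartheta=\theta\rho^{-1}\colon\Fr_m^M\to\Pol_{m+1}.
\]
Propositions \ref{pr:monic} and \ref{pr:moving} give two equalities in
$\HH(k)$:
\begin{align}
\big(\Fr_m^M\xrightarrow{\ \vartheta\ }\Pol_{m+1}\xrightarrow{\ \iota\ }
\Fr_{m+1}\big)&=\sigma,\label{eq:first}\\
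\big(\Fr_m^{M,(d)}\subset\Fr_m^M\xrightarrow{\ \vartheta\ }\Pol_{m+1}
\xrightarrow{\ \iota\ }\Fr^{(d+1)}_{m+1}\big)&=\sigma.\label{eq:second}
\end{align}

By \eqref{eq:Dr}, a stable class is the same as a morphism $K\to\Fr$ in
$\HH(k)$. By \eqref{eq:colim} and the compactness of $K$, it comes from a
morphism $\alpha\colon K\to\Fr_m^M$. By \eqref{eq:first}, $\vartheta\alpha$ is
a lift of this class to $\Pol$. This proves (1). It also proves the
surjectivity in (3), since $\iota$ lands in $\Fr^{(1)}$.

Let $\alpha,\beta\colon K\to\Fr^{(d)}$ have the same image in $[K,\Fr]$. By
compactness we can choose $m$ and $M$ so that $\alpha$ and $\beta$ come from
morphisms to $\Fr_m^{M,(d)}$ which become equal in $[K,\Fr_m^M]$. By
\eqref{eq:second}, their suspensions are equal in $[K,\Fr_{m+1}^{(d+1)}]$. This
proves the injectivity in (3). Part (2) follows from the case $d=1$.
\end{proof}

\begin{remark}
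The proof uses only $\A^1$-equivalences, apart from \eqref{eq:Dr}. So over any
field, and for each affine $S$, it also applies to homotopy classes of maps
from finite complexes into the simplicial sets $C^*\Pol(\cX)(S)$,
$C^*\Fr^{(d)}(\cX)(S)$ and $C^*\Fr(\cX)(S)$. In particular, every framed
correspondence from an affine scheme to a conical pair is, after one
suspension, connected by two $\A^1$-homotopies to a finite polynomial map with
a single zero.
\end{remark}

Next we pass to arbitrary smooth affine pairs.

\begin{lemma}\label{lm:retract}
Let $X$ be a smooth affine $k$-scheme and $U\subset X$ an open subscheme. For
some $n$, the pointed motivic space $(X/U)\wedge T^n$ is a retract of a conical
pair.
\end{lemma}

\begin{proof}
Embed $X$ in $\A^a$. Replace $X$ by the total space of the normal bundle, and
$U$ by its preimage. This does not change $X/U$, and now $X$ has trivial
tangent bundle of rank $a$. Embed the new $X$ in an affine space, and multiply
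that space by $\A^a$. We obtain a closed embedding $X\subset\A^l$ with trivial
normal bundle, of rank $j$ say.

Put $O=\A^l-(X-U)$. Homotopy purity \cite[\S3, Theorem 2.23]{MV} identifies
$O/(\A^l-X)\to\A^l/(\A^l-X)$ with $U_+\wedge T^j\to X_+\wedge T^j$. Taking
cofibres, we get $\A^l/O\simeq(X/U)\wedge T^j$.

The set $\widetilde O=\{(\mu y,\mu):y\in O,\ \mu\ne0\}$ is open in $\A^{l+1}$
and isomorphic to $O\times\Gm$. Its complement is a non-empty cone. Affine
spaces are contractible, so $\A^l/O$ and $\A^{l+1}/\widetilde O$ are the
cofibres of $O_+\to S^0$ and $\widetilde O_+\to S^0$. Since $O$ is a retract of
$\widetilde O$, the first is a retract of the second. Hence
$(X/U)\wedge T^{j+1}$ is a retract of the conical pair
$(\A^{l+1},\widetilde O)\wedge T$.
\end{proof}

\begin{corollary}\label{cor:pairs}
Let $k$ be an infinite perfect field, $(X,U)$ a smooth affine pair, and $K$ a
compact pointed motivic space. Choose $n$ and a conical pair $\cX$ as in lemma
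\ref{lm:retract}. Then the group
$[\Sigma^\infty_{\PP^1}K,\Sigma^\infty_{\PP^1}(X/U)]_{\SH(k)}$ is a direct
summand, naturally in $K$, of
\[
\mathrm{im}\Big([K\wedge T^n,\Pol(\cX)]_{\HH(k)}\to
[K\wedge T^n,\Fr^{(2)}(\cX)]_{\HH(k)}\Big).
\]
\end{corollary}

\begin{proof}
By theorem \ref{th:main} the displayed image is the group
$[\Sigma^\infty_{\PP^1}(K\wedge T^n)_+,\Sigma^\infty_{\PP^1}\cX]$. The spectrum
$\Sigma^\infty_{\PP^1}(K\wedge T^n)$ is a direct summand of
$\Sigma^\infty_{\PP^1}(K\wedge T^n)_+$. The spectrum
$\Sigma^\infty_{\PP^1}((X/U)\wedge T^n)$ is a direct summand of
$\Sigma^\infty_{\PP^1}\cX$. The claim follows, since $T$ is invertible in
$\SH(k)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{th:zero}]
For all large $M$ we have $c\in\Fr_m^M(S)$. By the proof of proposition
\ref{pr:monic}, there is a monic correspondence $(p,e)$ such that $\rho(p,e)$
has ideal $I=I_c$ and $p\equiv\varphi$ modulo $I^2$. Put $f=\theta(p,e)$. By
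lemmas \ref{lm:zeros} and \ref{lm:finite}, $f$ is finite and vanishes only on
the zero section. The family $H_s$ is a homotopy from $f$ to $H_1$.

Lemma \ref{lm:separate} connects $H_1$ with $\sigma\rho(p,e)\amalg b$. We
adjust this homotopy so that it ends at $\sigma c\amalg b$. Pull $G'_\lambda$
back to the neighbourhood on which $\sigma c$ is defined, and add
$(1-\lambda)(\varphi-p)$ to its first $m$ components. The scheme of zeros of
$G'_\lambda$ is $V(I,t)$, because the computation in lemma \ref{lm:separate}
holds for points with values in any ring. The added term lies in $I^2$. So by
Nakayama's lemma the scheme of zeros does not change on a smaller
neighbourhood. This gives the second homotopy.

Homotopic correspondences have the same stable class, and the class of a
disjoint union is the sum of the classes. The class of $b$ is the product of the
local degrees of its $m+1$ components, and it has rank $M^mN=mM^{m+1}$. For
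even $M$ the local degree of $x^M$ is $\frac M2\langle1,-1\rangle$, by the main
theorem of \cite{KW}. Finally, $\langle1,-1\rangle\cdot\alpha=
\mathrm{rk}(\alpha)\langle1,-1\rangle$ for every $\alpha\in\mathrm{GW}(k)$.
This gives the stated formula.
\end{proof}

\section{Appendix. Morphisms with convex fibres}

We say that a morphism $\pi\colon F\to G$ of presheaves of sets has
\emph{convex fibres} if the following structure is given. To any
$a_0,a_1\in F(S)$ with $\pi(a_0)=\pi(a_1)$ and any $\lambda\in\mathcal O(S)$ it
assigns a section $(1-\lambda)a_0+\lambda a_1$ in the same fibre. This section
is natural in $S$, and it equals $a_0$ for $\lambda=0$ and $a_1$ for
$\lambda=1$. The following lemma is standard.

\begin{lemma}\label{lm:convex}
If $\pi$ is surjective on sections and has convex fibres, then it is an
$\A^1$-equivalence.
\end{lemma}

\begin{proof}
Let $S\to G$ be a morphism from a representable presheaf. The projection
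$F\times_GS\to S$ has a section $a$. The formula
$(\lambda,y)\mapsto(1-\lambda)y+\lambda a$ is an $\A^1$-homotopy from the
identity of $F\times_GS$ to the retraction onto this section. So the projection
is an $\A^1$-equivalence.

The presheaf $G$ is the homotopy colimit of the representable presheaves over
it. Homotopy colimits of simplicial presheaves are universal, so $\pi$ is the
homotopy colimit of the projections $F\times_GS\to S$. The functor $C^*$
preserves homotopy colimits, and the claim follows.
\end{proof}

\end{document}
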